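\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title[Ergodic limits for degenerate Bellman equations]
{Large time and vanishing discount limits for degenerate Bellman equations in the Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Key words.} Large time behavior, vanishing discount, degenerate Bellman equations, ergodic problem.\\
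{\bf AMS subject classifications.} 35B40, 35B53, 35K65, 49L25}

\begin{document}

\begin{abstract}
We prove that the two classical approximations of the ergodic problem converge for fully nonlinear Bellman equations in $\R^N$ whose diffusion may degenerate in an arbitrary way. The solutions of the Cauchy problem have a limit for large times if the Hamiltonian becomes strictly convex when a multiple of the quadratic form of the diffusion is added to it. The discounted solutions have a limit if it becomes convex. The data are either periodic or satisfy the condition at infinity of Ishii and Siconolfi. To our knowledge the large time result is new on the torus as well. Its main step, which needs no condition at infinity, shows that a dilation of time by a factor $1+\eps$ costs only $o(\eps)$ per unit time. We also disprove a uniqueness conjecture of Ishii and Siconolfi.
\end{abstract}

\maketitle
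\tableofcontents

\section{Introduction}

This paper is about the limits, as $t\to+\infty$ and as $\la\to0$, of the viscosity solutions of
\[
u_t+F(x,Du,D^2u)=c\qquad\text{and}\qquad \la u+F(x,Du,D^2u)=c
\]
in $\R^N$. The constant $c$ is the critical value of the Bellman operator
\begin{equation}\label{F}
F(x,p,X)=\sup_{\al}\big\{-\tr\big(\si_\al(x)\si_\al(x)^TX\big)+H_\al(x,p)\big\}.
\end{equation}
Nothing is required of the rank of the matrices $\si_\al(x)$. The ergodic equation $F=c$ may therefore have many solutions, even up to constants, and compactness does not tell whether the limits exist.

For first order convex equations the discounted solutions converge on compact manifolds by \cite{DFIZ}. Ishii and Siconolfi \cite{IS} proved the same in $\R^N$, under a condition which keeps the Aubry set away from infinity, and pointed to fully nonlinear second order equations as a next step. For these, convergence is known on the torus, see \cite{MT} for linear diffusions and \cite{IMT} for convex operators. Later work in $\R^N$, such as \cite{TZ,D}, deals with first order equations. Without convexity the limit may fail to exist \cite{Z}.

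Less is known about the large time limit. For first order equations with a strictly convex Hamiltonian it exists, see \cite{Fa,BS1,DS} for the compact case and \cite{I} for $\R^N$. For uniformly parabolic periodic equations it exists because of the strong maximum principle \cite{BS2}. Between these extremes there are two main results, both on the torus. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} allow any degeneracy, but their adjoint method is applied to a \emph{linear} diffusion and a smooth, uniformly convex Hamiltonian. Ley and Nguyen \cite{LN} allow operators of the form \eqref{F}, but ask that the diffusion be nondegenerate outside a closed set on which it vanishes. As far as we know, the general fully nonlinear degenerate case has remained open; see \cite{LMT} for an account of the subject. A model not covered by these results is
\[
u_t-\la_{\min}(D^2u)+|Du|^2+b(x)\cdot Du=f(x),
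\]
with smooth periodic $b$, $f$, where $\la_{\min}$ is the least eigenvalue.

We assume that the coefficients are bounded and Lipschitz continuous in $x$ and that the $H_\al$ are superlinear in $p$, see \eqref{A1}, \eqref{A2}. The lack of compactness is dealt with either by periodicity or by \eqref{A3}, which is the condition of \cite{IS}. The structural assumption concerns the functions
\[
H^\ga_\al(x,p)=H_\al(x,p)+\ga\,|\si_\al(x)^Tp|^2,
\]
where $\ga$ may be as large as we please, see \eqref{C}, \eqref{SC}. Our main result reads:

\smallskip

{\bf Theorem.} {\em If the $H^\ga_\al$ are strictly convex in $p$, then for every bounded uniformly continuous initial datum (periodic, in the periodic case) the solution of the Cauchy problem converges locally uniformly, as $t\to+\infty$, to a solution of the ergodic equation. If the $H_\al^\ga$ are convex in $p$, then the bounded solutions of the discounted equations converge locally uniformly, as $\la\to0$, to a solution of the ergodic equation.}

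\smallskip

Strictly convex Hamiltonians are thus allowed together with any controlled diffusion. More generally, strict convexity is needed only in the directions in which there is no diffusion, and in the other directions the Hamiltonian may be nonconvex. One condition covers the first order mechanism, the uniformly parabolic one, and their mixtures. It resembles the nonlinearity--diffusivity condition for conservation laws of \cite{CP}.

The first order proofs in \cite{Fa,DS} change the speed of an optimal curve by a factor $1+\eps$ and observe that this costs $o(\eps)$ per unit time. The same change applied to a diffusion alters the noise, and the resulting process is not admissible. Our starting point is that it can be followed by an admissible one. The discrepancy between the two noises has variance of order $\eps^2$, and a restoring drift compensates for it, again at a cost $o(\eps)$.

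We carry this out with no reference to stochastic control. As in \cite{BS1}, we compare the solution at two different times with a stationary subsolution. As in the semiconcavity estimates of \cite{IL}, we triple the space variables. What is new is the way the three functions are tied together. The two penalizations have different strengths, both tuned to $\eps$. The stationary subsolution is slowed down so as to cancel the first order effect of the dilation. Finally, the weight of the combination is itself a variable, and its second variation produces the term $\ga|\si_\al^Tp|^2$. The outcome, Theorem \ref{stat}, holds with no condition at infinity.

The discounted limit follows from an elementary combination of subsolutions. We use no Mather measures, and accordingly give no formula for the limit; another short proof of the theorem of \cite{DFIZ} is in \cite{NZ}. Since our coefficients are bounded and Lipschitz continuous, we do not recover the theorem of \cite{IS} in its full first order generality. In that generality, Example \ref{ex} shows that solutions of the discounted equation which are bounded from below need not be unique, contrary to a conjecture in \cite[Section 3]{IS}.

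\section{Setting}

We write $B_R$ for the closed ball of radius $R$ centered at $0$, and set $\langle x\rangle=(1+|x|^2)^{1/2}$. Solutions, subsolutions and supersolutions are meant in the viscosity sense, and Lipschitz means globally Lipschitz. The index $\al$ varies in an arbitrary nonempty set, $\si_\al(x)$ is an $N\times n$ matrix, and $A_\al=\si_\al\si_\al^T$. We abbreviate $F(x,Du,D^2u)$ to $F[u]$.

The standing assumptions are
\[\tag{A1}\label{A1}
\begin{minipage}{0.82\textwidth}
The $\si_\al$ are bounded and Lipschitz in $\R^N$, and for every $R>0$ the $H_\al$ are bounded and Lipschitz in $\R^N\times B_R$, uniformly in $\al$.
\end{minipage}
\]
\[\tag{A2}\label{A2}
\begin{minipage}{0.82\textwidth}
$H_\al(x,p)/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $x$ and $\al$, and there is $C_0$ such that, for all $x,y,p,\al$,
\[H_\al(y,p)\le H_\al(x,p)+C_0|x-y|\,(1+|H_\al(x,p)|).\]
\end{minipage}
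\]
The critical value is
\[
c=\inf\{a\mid F[u]=a\ \text{has a bounded Lipschitz subsolution in }\R^N\}.
\]
It is finite. Indeed, constants are subsolutions for large $a$. If $z$ is a bounded subsolution, testing at a maximum point of $z-\zeta\langle x\rangle$ and sending $\zeta\to0$ gives $a\ge\inf_{\al,x}H_\al(x,0)$.

We assume one of the following two conditions:
\[\tag{A3}\label{A3}
\begin{minipage}{0.82\textwidth}
There are a closed ball $B$ and $\de>0$ such that, for $x\notin B$ and all $\al$, the function $H_\al(x,\cdot)$ is convex and $H_\al(x,0)\le c-\de$.
\end{minipage}
\]
\[\tag{P}\label{P}
\begin{minipage}{0.82\textwidth}
The $\si_\al$, the $H_\al$ and the initial datum are $\Z^N$--periodic in $x$.
\end{minipage}
\]
For a convex first order Hamiltonian satisfying \eqref{A1}, \eqref{A2}, condition \eqref{A3} follows from condition (A3') of \cite{IS}.

The two structural conditions are
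\[\tag{C}\label{C}
\begin{minipage}{0.82\textwidth}
For every $R>0$ there is $\ga>0$ such that $H_\al^\ga(x,\cdot)$ is convex in $B_R$ for all $x$ and $\al$.
\end{minipage}
\]
\[\tag{SC}\label{SC}
\begin{minipage}{0.82\textwidth}
Condition \eqref{C} holds, with $\ga$ such that for $0<\eta\le2R$
\[\nu(\eta):=\inf\Big\{H^\ga_\al(x,p)+H^\ga_\al(x,p')-2H^\ga_\al\Big(x,\frac{p+p'}2\Big)\Big\}>0.\]
The infimum is over all $x$, $\al$ and $p,p'\in B_R$ with $|p-p'|\ge\eta$.
\end{minipage}
\]
We set $\nu(0)=0$, and $\nu=0$ if only \eqref{C} is assumed. For $p_1,p_2\in B_R$, $\theta\in[0,1]$ and $\bar p=\theta p_1+(1-\theta)p_2$, we have
\begin{multline}\label{gap}
\theta H_\al(x,p_1)+(1-\theta)H_\al(x,p_2)-H_\al(x,\bar p)+\ga\theta(1-\theta)|\si_\al(x)^T(p_1-p_2)|^2\\
\ge\min\{\theta,1-\theta\}\,\nu(|p_1-p_2|).
\end{multline}
In fact the left side equals $\theta H_\al^\ga(x,p_1)+(1-\theta)H_\al^\ga(x,p_2)-H^\ga_\al(x,\bar p)$. This is concave in $\theta$, vanishes at $0$ and $1$, and is at least $\nu/2$ at $\theta=1/2$.

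\begin{Remark}
Condition \eqref{SC} holds in each of the following cases.
\begin{itemize}
\item[(a)] The $H_\al(x,\cdot)$ are strictly convex, uniformly in $x$ and $\al$ on bounded sets of $p$. The $\si_\al$ are arbitrary.
\item[(b)] The $A_\al$ are uniformly positive definite, and $D^2_pH_\al$ is bounded from below on bounded sets of $p$.
\item[(c)] The data are periodic, there are finitely many indices, and each $H_\al(x,\cdot)$ is convex and is affine on no segment parallel to $\ker A_\al(x)$.
\end{itemize}
Some such condition is necessary for large time convergence. Let $\si$, $H$ be independent of $x$ and $\al$, let $e\in\Z^N\cap\ker A$, and suppose that $H(se)=\kappa s$ for small $|s|$, with $\kappa\ne0$. Then $\phi(e\cdot x-\kappa t)$ solves $u_t+F[u]=0$ for every smooth $1$--periodic $\phi$ with small derivative.
\end{Remark}

Subtracting $c$ from the $H_\al$, we assume from now on that $c=0$. The three problems become
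\begin{align}
&\la u+F[u]=0\quad\text{in }\R^N,\tag{DP}\label{DP}\\
&u_t+F[u]=0\quad\text{in }\R^N\times(0,+\infty),\qquad u(\cdot,0)=u_0,\tag{CP}\label{CP}\\
&F[u]=0\quad\text{in }\R^N.\tag{EP}\label{EP}
\end{align}

We use the comparison principle in the following standard form, see \cite[Sections 3, 5 and 8]{CIL}. Let $w$ be a subsolution of \eqref{DP} bounded from above and $w'$ a supersolution bounded from below. If both are uniformly continuous and one of them is Lipschitz in $x$, then $w\le w'$. The same holds for \eqref{CP} in $\R^N\times[0,T]$, provided $w\le w'$ at $t=0$. Only bounded gradients occur when the variables are doubled, so \eqref{A1} is sufficient.

\section{Solutions of \eqref{DP} and \eqref{CP}}

We start with the Lipschitz estimates. The argument is a version of the weak Bernstein method of \cite{B}.

\begin{Proposition}\label{lip}
For every $\la>0$, \eqref{DP} has a unique bounded Lipschitz solution $u_\la$, and its Lipschitz constant is bounded independently of $\la$. If $u_0\in C^2$ is bounded together with its first and second derivatives, then \eqref{CP} has a solution which is Lipschitz in $\R^N\times[0,+\infty)$.
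\end{Proposition}

\begin{proof}
Replace $H_\al$ by $\min\{H_\al,j\}$, with $j$ large. These Hamiltonians are bounded and Lipschitz, so Perron's method gives solutions $u$ which are bounded and uniformly continuous (on bounded time intervals, for \eqref{CP}). There is $M$, independent of $j$ and $\la$, such that $\pm M/\la$ and $u_0\pm Mt$ are barriers. Hence $|\la u|\le M$ for \eqref{DP}, and $u$ is $M$--Lipschitz in $t$ for \eqref{CP}.

We find $L$, independent of $j$ and $\la$, such that $u$ is $L$--Lipschitz in $x$ when $j$ is so large that the truncation is inactive for $|p|\le L+1$. Then $u$ solves the original problem.

Suppose that $u$ is not $L$--Lipschitz. We maximize
\[u(x)-u(y)-L|x-y|-\zeta\langle x\rangle\]
for small $\zeta>0$. For \eqref{CP} we take $L\ge\|Du_0\|_\infty$, evaluate both terms at the same time $t<T$, and subtract $\zeta/(T-t)$ as well. At a maximum point, $r=|x-y|$ stays in a compact subset of $(0,+\infty)$ as $\zeta\to0$, and $t>0$. By \cite[Theorems 3.2 and 8.3]{CIL} there are a vector $p$ with $|p|=L$, matrices $X,Y$, an index $\al$, and numbers $a\ge a'$ with $|a|\le M$, such that
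\begin{gather*}
a-\tr(A_\al(x)X)+H_\al(x,p)\le o(1),\qquad a'-\tr(A_\al(y)Y)+H_\al(y,p)\ge o(1),\\
X\tau\cdot\tau-Y\tau'\cdot\tau'\le 3Lr^{-1}|\tau-\tau'|^2\qquad\text{for all }\tau,\tau'\in\R^N.
\end{gather*}
Here $a,a'$ are the values of $\la u$, or the time derivatives, and $o(1)\to0$ as $\zeta\to0$.

Set $\Lambda=2C_0+1$ and $\rho=1+\Lambda r$. Take for $\tau,\tau'$ corresponding columns of $\sqrt\rho\,\si_\al(x)$ and $\si_\al(y)$, so that $|\tau-\tau'|\le Cr$. Multiplying the first inequality by $\rho$ and subtracting the second, we get
\[
-\Lambda rM+\rho H_\al(x,p)-H_\al(y,p)\le CLr+o(1),
\]
with $C$ independent of $L$. For large $L$ we have $H_\al(x,p)\ge1$, and then $\rho H_\al(x,p)-H_\al(y,p)\ge rH_\al(x,p)$ by \eqref{A2}. Thus $H_\al(x,p)\le\Lambda M+CL+o(1)$, which contradicts superlinearity if $L$ is large.
\end{proof}

By comparison, the solutions of \eqref{CP} depend on $u_0$ in a nonexpansive way for the sup norm. By density, for every bounded uniformly continuous $u_0$ there is a unique solution which is bounded and uniformly continuous on each strip $\R^N\times[0,T]$. This is what we call the solution of \eqref{CP}.

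\smallskip

We pause to examine the uniqueness question of \cite{IS}. The Hamiltonians considered there are continuous, convex, coercive locally uniformly in $x$, and satisfy
\begin{equation}\label{IS3}
\limsup_{|x|\to\infty}\max_{|p|\le\eps}H(x,p)<\max_x\min_pH(x,p)\qquad\text{for some }\eps>0.
\end{equation}
It is conjectured in \cite[Section 3]{IS} that the discounted equation then has only one solution bounded from below. An example of nonuniqueness is given in \cite{GH}, but its Hamiltonian does not satisfy \eqref{IS3}. The conjecture is false when the coefficients are unbounded.

\begin{Example}\label{ex}
Let $N=1$, $f(x)=e^{2|x|}-1$ and $g=\min\{f,1\}$. Define $H$ by
\[
H(x,p)=\max\{p-f(x),\,-p-g(x)\}\quad\text{for }x\ge0,\qquad H(-x,-p)=H(x,p).
\]
Since $H(0,p)=|p|$ and $H(x,0)\le0$, the critical value is $0$, and \eqref{IS3} holds with $\eps=1/2$. For $0<\la\le2$ set
\[
u(x)=\int_0^{|x|}e^{-\la(|x|-s)}f(s)\,ds .
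\]
For $x\ge0$ we have $\la u+u'=f$. Since $f(s)\le e^{-2(x-s)}f(x)$ for $0\le s\le x$, we also have $2\la u\le f$, and so $\la u-u'-g=2\la u-f-g\le0$. Therefore $u$ is a nonnegative, unbounded, classical solution of $\la u+H(x,u')=0$.

On the set $\{u\ge1/\la\}$ we have $f\ge2$. Near this set $H(x,0)=-1$, so the constant $1/\la$ is a solution there. As $H$ is convex, $\min\{u,1/\la\}$ is a second nonnegative solution in $\R$.
\end{Example}

\section{Ergodic equation}

\begin{Proposition}\label{erg}
Equation \eqref{EP} has a Lipschitz solution $v$. It is periodic under \eqref{P}, and it tends to $+\infty$ as $|x|\to\infty$ under \eqref{A3}.
\end{Proposition}

\begin{proof}
We have $F[u_\la]\le-\la\inf u_\la$, so $\la\inf u_\la\le-c=0$. Given $a>0$, let $z$ be a bounded Lipschitz subsolution of $F=a$. Then $z-\sup z-a/\la$ is a subsolution of \eqref{DP}, whence $\la\inf u_\la\ge-a-\la\osc z$. It follows that
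\begin{equation}\label{inf}
\la\inf u_\la\to0\qquad\text{as }\la\to0.
\end{equation}
Let $v$ be a locally uniform limit of $u_\la-u_\la(0)$ along a sequence $\la\to0$. Under \eqref{P} the $u_\la$ are periodic and have bounded oscillation, so \eqref{inf} shows that $v$ solves \eqref{EP}.

Assume \eqref{A3}. There is $\eps>0$ such that $F(x,p,X)\le-\de/2$ whenever $x\notin B$ and $|p|+|X|\le2\eps$. Let $\phi\in C^2$ be bounded, with $|D\phi|+|D^2\phi|\le\eps$. Let $x_\zeta$ be a minimum point of $u_\la-\phi+\zeta\langle x\rangle$, where $\zeta>0$ is small. Then
\[u_\la(x_\zeta)\le\inf u_\la+\osc\phi+o(1)\qquad\text{as }\zeta\to0.\]
If $x_\zeta\notin B$, the supersolution test gives $\la u_\la(x_\zeta)\ge\de/2$. By \eqref{inf} this is impossible for small $\la$ and $\zeta$. Sending $\zeta\to0$, we obtain for small $\la$
\[
u_\la-\phi\ge\min_B(u_\la-\phi)\qquad\text{in }\R^N.
\]
The choice $\phi=0$ gives $\inf u_\la=\min_Bu_\la$. Hence $\la u_\la\to0$ locally uniformly and $v$ solves \eqref{EP}. Moreover $v-\phi\ge\min_B(v-\phi)$ for every $\phi$ as above. We take $\phi=\eps'R\tanh(\langle x\rangle/R)$, with $\eps'$ small and independent of $R\ge1$. Sending $R\to\infty$, we find that $v-\eps'\langle x\rangle$ is bounded from below.
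\end{proof}

The function $v$ is kept fixed in Sections \ref{loc} and \ref{asy}.

\section{Localization results}\label{loc}

Under \eqref{A3}, we need to turn estimates on compact sets into bounds from below in the whole space. In \cite{IS} subsolutions are cut off by taking minima. This is not allowed for second order equations, and we use a smooth truncation whose error is exponentially small.

We assume \eqref{A3} and fix $\ell$ not smaller than the Lipschitz constants of $v$ and of the $u_\la$. We choose $\beta>0$ with $\beta|\si_\al(x)^Tp|^2\le\de/2$ for $|p|\le\ell$. For a function $z$ and $R\in\R$ we set
\[
z^R=-\frac1\beta\log\big(e^{-\beta z}+e^{-\beta R}\big),\qquad \om=\frac1{1+e^{\beta(R-z)}} .
\]
Then $\partial_zz^R=1-\om$, $\partial_z^2z^R=-\beta\om(1-\om)$ and $\partial_Rz^R=\om$. Further,
\begin{equation}\label{soft}
0\le\min\{z,R\}-z^R\le\frac{\log2}\beta,\qquad \frac12\min\{1,e^{\beta(z-R)}\}\le\om\le e^{\beta(z-R)},
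\end{equation}
and $z^R\to z$ locally uniformly as $R\to+\infty$. We denote by $\chi$ the indicator function of $B$.

\begin{Lemma}\label{trunc}
There is $C_1$ such that, if $z$ is $\ell$--Lipschitz, $g$ is continuous and $F[z]\le g$, then
\[F[z^R]\le(1-\om)g+\om\,(C_1\chi-\de/2).\]
\end{Lemma}

\begin{proof}
The map $z\mapsto z^R$ is smooth with positive derivative. Every second order superjet of $z^R$ at $x$ is therefore of the form
\[\big((1-\om)p,\ (1-\om)X-\beta\om(1-\om)\,p\otimes p\big),\]
where $(p,X)$ is a superjet of $z$ at $x$, and so $|p|\le\ell$. For a suitable $C_1$,
\[
H_\al(x,(1-\om)p)\le(1-\om)H_\al(x,p)+\om\,(C_1\chi(x)-\de).
\]
This follows from \eqref{A3} outside $B$ and from \eqref{A1} in $B$. The term containing $p\otimes p$ contributes at most $\om\de/2$.
\end{proof}

\begin{Proposition}\label{locCP}
Let $u$ be the solution of \eqref{CP} and $z$ an $\ell$--Lipschitz subsolution of \eqref{EP}. If $z^R\le u(\cdot,t_0)+\eta$ in $\R^N$, then for $t\ge0$
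\[
u(\cdot,t_0+t)\ge z^{R+\de t/2}-\eta-\frac{2C_1}{\beta\de}\,e^{\beta(\max_Bz-R)} .
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{trunc} and \eqref{soft}, the function $\phi(\cdot,t)=z^{R+\de t/2}$ satisfies
\[
\phi_t+F[\phi]\le C_1\om\chi\le C_1e^{\beta(\max_Bz-R-\de t/2)}.
\]
We subtract from $\phi$ the integral over $(0,t)$ of the right side, and apply the comparison principle.
\end{proof}

\begin{Proposition}\label{locDP}
Given $M>0$, there is $C_2$ with the following property. For every $\eta\in(0,1]$ there are a compact set $Q$ and $\la_0>0$ such that
\[
u_\la\ge z^R-\max_Q(z+h)^+-C_2\eta,\qquad R=-\beta^{-1}\log(\eta\la),
\]
whenever $\la<\la_0$, $z$ is $\ell$--Lipschitz, $h$ is continuous, and
\[|z-v|\le M,\qquad h\le M,\qquad F[z]\le\la h.\]
\end{Proposition}

\begin{proof}
Since $v$ tends to $+\infty$, there is a compact $Q\supset B$ outside which $z+M\le\frac14\de\eta\,e^{\beta z}$ for every $z$ as in the statement. We take $\la_0$ so small that $\la(R+M)\le\de/4$ for $\la<\la_0$. Outside $Q$, Lemma \ref{trunc} and \eqref{soft} give
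\[
\la z^R+F[z^R]\le\la\big(\min\{z,R\}+M\big)-\frac\de4\min\{1,\eta\la e^{\beta z}\}\le0.
\]
In $Q$ we use $z^R\le z$ and $\om\le\eta\la e^{\beta z}$, and get
\[
\la z^R+F[z^R]\le\la(1-\om)(z+h)+\la\om z+C_1\om\chi\le\la\max_Q(z+h)^++C_2\eta\la .
\]
Here $C_2=1+C_1e^{\beta(\max_Bv+M)}$, and $\la_0$ has been decreased so that $\om z\le\eta$ in $Q$. The comparison principle concludes the proof.
\end{proof}

\begin{Remark}\label{per}
Under \eqref{P}, and for periodic $z$ and $h$, no truncation is needed. Comparison directly gives $u_\la\ge z-\max_{[0,1]^N}(z+h)^+$ whenever $z$ is Lipschitz and $F[z]\le\la h$.
\end{Remark}

\section{Dilation of time}

Only \eqref{A1} and \eqref{SC} are used in this section. Its main result is:

\begin{Theorem}\label{stat}
Let $v$ be a subsolution of $F[v]=0$ in $\R^N$, and $u$ a solution of $u_t+F[u]=0$ in $\R^N\times(0,+\infty)$. Assume that both are Lipschitz with constant $\ell\ge1$ and that $|u-v|\le M$. Then for every $h>0$
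\[
\sup_{x\in\R^N}|u(x,t+h)-u(x,t)|\to0\qquad\text{as }t\to+\infty,
\]
at a speed which depends only on $h$, $\ell$, $M$ and $F$.
\end{Theorem}

Because the speed is uniform, the theorem can be applied with initial times tending to $-\infty$. This gives a Liouville property.

\begin{Corollary}\label{liou}
Let $U$ be a Lipschitz solution of $U_t+F[U]=0$ in $\R^N\times\R$. If $U-v$ is bounded for some Lipschitz subsolution $v$ of $F[v]=0$, then $U$ does not depend on $t$.
\end{Corollary}

The proof of the theorem rests on the next lemma. We take $\ga$ and $\nu$ from \eqref{SC} with $R=\ell$, and set
\[S(\theta)=\theta\log\theta+(1-\theta)\log(1-\theta).\]
We have $S''=1/(\theta(1-\theta))$ and
\begin{equation}\label{Psi}
\Psi(a,a'):=\frac1\ga\log\big(e^{\ga a}+e^{\ga a'}\big)=\max_{\theta\in[0,1]}\Big\{\theta a+(1-\theta)a'-\frac{S(\theta)}\ga\Big\}.
\end{equation}
The maximum is attained only at $\theta=e^{\ga(a-\Psi(a,a'))}$.

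\begin{Lemma}\label{key}
Let $u,v$ be as in Theorem \ref{stat}. For every $b>0$ there is $C_b$, and for every $b>0$ and $k\in(0,1)$ there is $\eps_0>0$, such that
\begin{equation}\label{dil}
u(x,(1+\eps)t)-u(x,t)\le\frac{e^{\ga(M-b)}}\ga+\frac{\ell^2|\eps|}k+C_b\,k\,|\eps|\,t
\end{equation}
for $0<|\eps|\le\eps_0$ and all $x$, $t$. The constants depend on $u,v$ only through $\ell$ and $M$.
\end{Lemma}

\begin{proof}
Let $0<|\eps|\le k/2$ and set
\[
K=\frac k{|\eps|},\qquad\varrho=k|\eps|,\qquad w(x,t)=u(x,(1+\eps)t),
\]
so that $w_t+(1+\eps)F[w]=0$. Given $\mu,\zeta>0$, we define for $x_1,x_2,x_3\in\R^N$, $t\ge0$ and $\theta\in[0,1]$
\begin{multline*}
\Phi=\theta\,w(x_1,t)+(1-\theta)(v(x_2)-b)-u(x_3,t)-\frac{S(\theta)}\ga\\
-\frac K2\,r^2-\frac{s^2}{2\varrho}-\mu t-\zeta\langle x_3\rangle,
\end{multline*}
where
\[r=|x_1-x_2|,\qquad s=|\theta x_1+(1-\theta)x_2-x_3|.\]

\smallskip
{\bf Step 1: reduction.} Both $|x_1-x_3|$ and $|x_2-x_3|$ are at most $r+s$. Hence, by \eqref{Psi},
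\[
\Phi\le\Psi\big(w(x_3,t),v(x_3)-b\big)-u(x_3,t)+\ell(r+s)-\frac K2r^2-\frac{s^2}{2\varrho}-\mu t-\zeta\langle x_3\rangle.
\]
Since $u-v$ is bounded, $\Phi$ attains its maximum. At $t=0$ we have $w=u$, and so
\[
\Phi\le\frac1\ga\log\big(1+e^{\ga(M-b)}\big)+\frac{\ell^2}2\Big(\frac1K+\varrho\Big)\le\frac{e^{\ga(M-b)}}\ga+\frac{\ell^2|\eps|}k .
\]
We will show that, if $\mu=C_bk|\eps|$ with a suitable $C_b$ and if $|\eps|\le\eps_0$, then for all small $\zeta$ no maximum point has $t>0$. Then \eqref{dil} follows by evaluating $\Phi$ at $x_1=x_2=x_3=x$, $\theta=1$, and sending $\zeta\to0$.

\smallskip
{\bf Step 2: first order conditions.} Suppose that a maximum point has $t>0$. It has $0<\theta<1$, because $S'$ is infinite at $0$ and $1$. In what follows, $C$ denotes constants which depend only on $F,\ell,M,b$. We write $o(1)$ for quantities which tend to $0$ with $\zeta$ when $b,k,\eps$ are fixed.

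We apply Lemma \ref{jensen} to $w$, $v$ and $-u$, with a tolerance smaller than $\zeta$ and than the distance of the maximum point from the boundary. We get a point, still denoted by $(x_1,x_2,x_3,t,\theta)$, at which the first and second order conditions for a maximum hold up to $o(1)$. In these conditions the derivatives of $w$, $v$, $u$ are replaced by jets $(a_1,p_1,X_1)$, $(0,p_2,X_2)$, $(a_3,p_3,X_3)$, where $a_i$ is the time component. These are taken at points with space components $y_i=x_i+o(1)$. The first two are superjets, the third is a subjet, and $|p_i|\le\ell$.

Set $q=(\theta x_1+(1-\theta)x_2-x_3)/\varrho$. Up to $o(1)$, the first order conditions read
\begin{gather}
\theta(p_1-q)=K(x_1-x_2)=(1-\theta)(q-p_2),\qquad p_3=q,\label{fo1}\\
\theta a_1-a_3=\mu,\label{fo2}\\
S'(\theta)/\ga=w(x_1,t)-v(x_2)+b-q\cdot(x_1-x_2).\label{fo3}
\end{gather}
By \eqref{fo1}, $|q|\le\ell+o(1)$ and $r\le Kr\le2\ell+o(1)$. The right side of \eqref{fo3} is thus bounded by $C$. Consequently
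\[\theta_0\le\theta\le1-\theta_0\]
for some $\theta_0>0$ which depends only on $F,\ell,M,b$. Let $\xi=p_1-p_2$, so that $|\xi|\le2\ell$. From \eqref{fo1} we derive, up to $o(1)$,
\begin{gather}
p_1-q=(1-\theta)\xi,\qquad p_2-q=-\theta\xi,\qquad p_3=\theta p_1+(1-\theta)p_2,\label{fo4}\\
r\le\frac{|\eps|\,|\xi|}k,\qquad s\le\ell k|\eps|.\label{rs}
\end{gather}

\smallskip
{\bf Step 3: second order condition.} We differentiate twice along the direction in which $x_i$ has speed $\tau_i\in\R^N$, $\theta$ has speed $\tau_0\in\R$, and $t$ is fixed. The mixed terms containing $\tau_0$ add up to
\[
2\tau_0\big[p_1\cdot\tau_1-p_2\cdot\tau_2-q\cdot(\tau_1-\tau_2)\big],
\]
apart from those inside the last square in \eqref{so} below. By \eqref{fo4}, the bracket is $\xi\cdot((1-\theta)\tau_1+\theta\tau_2)+o(1)$. For bounded speeds we obtain
\begin{equation}\label{so}
\begin{aligned}
\theta X_1\tau_1\cdot\tau_1&+(1-\theta)X_2\tau_2\cdot\tau_2-X_3\tau_3\cdot\tau_3\\
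&\le\frac{\tau_0^2}{\ga\theta(1-\theta)}-2\tau_0\,\xi\cdot\big((1-\theta)\tau_1+\theta\tau_2\big)+K|\tau_1-\tau_2|^2\\
&\quad+\frac1\varrho\big|\tau_0(x_1-x_2)+\theta\tau_1+(1-\theta)\tau_2-\tau_3\big|^2+o(1).
\end{aligned}
\end{equation}

Since $u$ is a supersolution, there is an index $\al$, which we drop from the notation, such that
\begin{equation}\label{sup}
a_3-\tr(A(y_3)X_3)+H(y_3,p_3)\ge-\zeta.
\end{equation}
We require $|\eps|\le\theta_0/2$ and set
\[
\rho_1=1+\eps,\qquad\rho_2=1-\frac{\theta\eps}{1-\theta}\ge\frac12,\qquad\rho_3=1.
\]
Then $\theta\rho_1+(1-\theta)\rho_2=1$, and therefore
\begin{equation}\label{bal}
\big|\theta\sqrt{\rho_1}+(1-\theta)\sqrt{\rho_2}-1\big|\le C\eps^2.
\end{equation}
The subsolution inequalities for the same index are
\begin{equation}\label{sub}
\begin{aligned}
a_1-\rho_1\tr(A(y_1)X_1)+\rho_1H(y_1,p_1)&\le0,\\
-\rho_2\tr(A(y_2)X_2)+\rho_2H(y_2,p_2)&\le0.
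\end{aligned}
\end{equation}
The second one can be multiplied by $\rho_2$ because $v$ does not depend on time.

Given a vector $e$ of the canonical basis of $\R^n$, we choose in \eqref{so}
\[
\tau_i=\sqrt{\rho_i}\,\si(y_i)e\quad(i=1,2,3),\qquad\tau_0=\ga\theta(1-\theta)\,\xi\cdot\tau_3 .
\]
By \eqref{A1} and \eqref{bal} we have, up to $o(1)$,
\begin{gather*}
|\tau_1-\tau_2|\le C(|\eps|+r),\qquad|\tau_1-\tau_3|+|\tau_2-\tau_3|\le C(|\eps|+r+s),\\
\big|\tau_0(x_1-x_2)+\theta\tau_1+(1-\theta)\tau_2-\tau_3\big|\le C(\eps^2+r+s).
\end{gather*}
The right side of \eqref{so} is then at most
\[
-\ga\theta(1-\theta)(\xi\cdot\tau_3)^2+C\Big[(|\eps|+r+s)|\xi|^2+K(\eps^2+r^2)+\frac{\eps^4+r^2+s^2}\varrho\Big]+o(1).
\]
In view of \eqref{rs},
\[
K\eps^2+\frac{\eps^4+s^2}\varrho\le Ck|\eps|+o(1),\qquad Kr^2+\frac{r^2}\varrho\le\frac{2|\eps|\,|\xi|^2}{k^3}+o(1).
\]
The whole bracket is thus bounded by $CE+o(1)$, where
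\[E=|\eps|\big(k+|\xi|\,k^{-3}\big).\]
Summing over $e$, we arrive at
\begin{multline}\label{trace}
\theta\rho_1\tr(A(y_1)X_1)+(1-\theta)\rho_2\tr(A(y_2)X_2)-\tr(A(y_3)X_3)\\
\le-\ga\theta(1-\theta)|\si(y_3)^T\xi|^2+CE+o(1).
\end{multline}

\smallskip
{\bf Step 4: conclusion.} We have $\theta\rho_1=\theta+\theta\eps$ and $(1-\theta)\rho_2=1-\theta-\theta\eps$. Write $\bar p=\theta p_1+(1-\theta)p_2$. By \eqref{A1} and \eqref{fo4},
\begin{multline}\label{ham}
\theta\rho_1H(y_1,p_1)+(1-\theta)\rho_2H(y_2,p_2)-H(y_3,p_3)\\
\ge\theta H(y_3,p_1)+(1-\theta)H(y_3,p_2)-H(y_3,\bar p)-C(r+s+|\eps|\,|\xi|)-o(1),
\end{multline}
and $r+s+|\eps|\,|\xi|\le CE+o(1)$ by \eqref{rs}.

We multiply the inequalities \eqref{sub} by $\theta$ and $1-\theta$, add them, and subtract \eqref{sup}. Using \eqref{fo2}, \eqref{trace}, \eqref{ham} and then \eqref{gap}, we get
\[
\mu\le-\theta_0\,\nu(|\xi|)+C|\eps|\big(k+|\xi|\,k^{-3}\big)+o(1).
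\]
If $|\xi|\le k^4$, the right side is at most $2Ck|\eps|+o(1)$. The same is true if $|\xi|>k^4$, provided that
\[2C\ell\,|\eps|\,k^{-3}\le\theta_0\,\nu(k^4).\]
Together with the previous restrictions on $|\eps|$, this defines $\eps_0$. For $\mu=3Ck|\eps|$ and small $\zeta$ we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
We apply \eqref{dil} with $\eps=\pm h/t$. As soon as $t\ge h/\eps_0$,
\[
u(x,t\pm h)-u(x,t)\le\frac{e^{\ga(M-b)}}\ga+\frac{\ell^2h}{kt}+C_bkh .
\]
The right side is made arbitrarily small by taking first $b$ large, then $k$ small, and then $t$ large. The two signs give the two required inequalities.
\end{proof}

\section{Combination of subsolutions}

For the discounted problem we need a simpler, stationary version of the previous computation.

\begin{Proposition}\label{comb}
Assume \eqref{C}, and let $\ga$ correspond to $R=\ell$. Let $w_1,w_2$ be $\ell$--Lipschitz functions with $F[w_i]\le g_i$, where $g_1,g_2$ are continuous. Then $z=\Psi(w_1,w_2)$ is $\ell$--Lipschitz and
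\[
F[z]\le\bar\theta g_1+(1-\bar\theta)g_2,\qquad\text{where }\bar\theta=e^{\ga(w_1-z)}.
\]
\end{Proposition}

\begin{proof}
The Lipschitz bound follows from \eqref{Psi}. Let $\phi\in C^2$ be such that $z-\phi$ has a strict local maximum at $x_0$, and fix an index $\al$, which we again drop. By \eqref{Psi}, the function
\[
\theta w_1(x_1)+(1-\theta)w_2(x_2)-\frac{S(\theta)}\ga-\frac K2|x_1-x_2|^2-\phi(x_2)
\]
has local maximum points which tend to $(x_0,x_0,\bar\theta(x_0))$ as $K\to\infty$.

For fixed $K$ we apply Lemma \ref{jensen}, and denote by $o(1)$ errors which vanish with the tolerance. We get superjets $(p_i,X_i)$ of $w_i$ at points $y_i=x_i+o(1)$. They satisfy
\[
K|x_1-x_2|\le\ell+o(1),\qquad\theta p_1+(1-\theta)p_2=D\phi(x_2)+o(1),
\]
and, for bounded speeds,
\begin{multline*}
\theta X_1\tau_1\cdot\tau_1+(1-\theta)X_2\tau_2\cdot\tau_2-D^2\phi(x_2)\tau_2\cdot\tau_2\\
\le\frac{\tau_0^2}{\ga\theta(1-\theta)}-2\tau_0(p_1\cdot\tau_1-p_2\cdot\tau_2)+K|\tau_1-\tau_2|^2+o(1).
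\end{multline*}
We take $\tau_i=\si(y_i)e$ and $\tau_0=\ga\theta(1-\theta)(p_1-p_2)\cdot\tau_2$. Then $|\tau_1-\tau_2|\le C/K+o(1)$. Summing over the canonical basis vectors $e$,
\begin{multline*}
\theta\tr(A(y_1)X_1)+(1-\theta)\tr(A(y_2)X_2)-\tr(A(y_2)D^2\phi(x_2))\\
\le-\ga\theta(1-\theta)|\si(y_2)^T(p_1-p_2)|^2+C/K+o(1).
\end{multline*}
The two subsolution inequalities, \eqref{A1} and \eqref{gap} now give
\[
-\tr(A(y_2)D^2\phi(x_2))+H(y_2,D\phi(x_2))\le\theta g_1(y_1)+(1-\theta)g_2(y_2)+C/K+o(1).
\]
We send the tolerance to $0$, then $K$ to infinity, and take the supremum over $\al$.
\end{proof}

\section{Asymptotic results}\label{asy}

We can now prove the two parts of the main theorem. In both, it is enough to show that the lower limit of the whole family dominates each of its limit points. Any two limit points then dominate each other.

\begin{Theorem}\label{large}
Assume \eqref{A1}, \eqref{A2}, \eqref{SC}, and either \eqref{A3} or \eqref{P}. Let $u_0$ be bounded and uniformly continuous, and let $u$ be the solution of \eqref{CP}. Then $u(\cdot,t)$ converges locally uniformly, as $t\to+\infty$, to a solution of \eqref{EP}.
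\end{Theorem}

\begin{proof}
The dependence on $u_0$ is nonexpansive. We may therefore assume that $u_0$ is as in Proposition \ref{lip}, so that $u$ is Lipschitz. We take $\ell\ge1$ larger than the Lipschitz constants of $u$, $v$ and the $u_\la$.

Under \eqref{P}, comparison gives $|u-v|\le C$. Under \eqref{A3}, it gives $u\le v+C$, since $v$ is bounded from below. Proposition \ref{locCP} with $z=v$, $R=0$ and $t_0=0$, together with \eqref{soft}, supplies a lower bound, so that
\begin{equation}\label{two}
\min\{v(x),\de t/2\}-C\le u(x,t)\le v(x)+C.
\end{equation}
In both cases every sequence of times tending to $+\infty$ has a subsequence $t_j$ along which $u(x,t_j+t)$ converges locally uniformly in $\R^N\times\R$. The limit $U$ is an $\ell$--Lipschitz solution, and $|U-v|\le C$. By Corollary \ref{liou}, $U$ does not depend on $t$, and so it solves \eqref{EP}.

Under \eqref{P}, $u(\cdot,t_j)\to U$ uniformly, and comparison concludes the proof.

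Under \eqref{A3}, fix $R$ and $\eta>0$. We claim that $U^R\le u(\cdot,t_j)+\eta$ in $\R^N$ for large $j$. On the compact set $\{v\le R+C\}$ this follows from uniform convergence and $U^R\le U$. Outside this set, \eqref{two} gives $u(\cdot,t_j)\ge R\ge U^R$ for large $j$. Proposition \ref{locCP} now yields
\[
\liminf_{t\to+\infty}u(\cdot,t)\ge U-\eta-\frac{2C_1}{\beta\de}\,e^{\beta(\max_BU-R)}.
\]
We send $R\to+\infty$ and $\eta\to0$, and obtain $\liminf_{t\to+\infty}u(\cdot,t)\ge U$.
\end{proof}

\begin{Theorem}\label{disc}
Assume \eqref{A1}, \eqref{A2}, \eqref{C}, and either \eqref{A3} or \eqref{P}. Then the whole family $u_\la$ converges locally uniformly, as $\la\to0$, to a solution of \eqref{EP}.
\end{Theorem}

\begin{proof}
We write the proof under \eqref{A3}. Under \eqref{P} it is the same, with Remark \ref{per} in place of Proposition \ref{locDP}.

The function $v-\min v$ is a supersolution of \eqref{DP}. Proposition \ref{locDP} with $z=v$, $h=0$ and $\eta=1$ gives a bound from below. For small $\la$ we thus have
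\[
\min\{v,-\beta^{-1}\log\la\}-C\le u_\la\le v+C.
\]
Let $\la_j\to0$ be such that $u_j:=u_{\la_j}$ converges locally uniformly to some $w$. Then $w$ is an $\ell$--Lipschitz solution of \eqref{EP}. After enlarging $C$,
\[
|w-v|\le C,\qquad-C\le u_j\le w+C\quad\text{for large }j.
\]
Fix such a $j$. For $\la<\la_j/2$ we set $s=\la/\la_j$ and
\[
z=\frac1\ga\log\big(s\,e^{\ga u_j}+(1-s)\,e^{\ga w}\big).
\]
Since $u_j-w$ is bounded from above, $|z-w|\le C's$ in $\R^N$, with $C'$ independent of $j$.

We apply Proposition \ref{comb} to $u_j+\ga^{-1}\log s$ and $w+\ga^{-1}\log(1-s)$, with $g_1=-\la_ju_j$ and $g_2=0$. The weight is $\bar\theta=s\,e^{\ga(u_j-z)}$, so that
\[
F[z]\le\la h,\qquad h=-e^{\ga(u_j-z)}\,u_j.
\]
We have $|z-v|\le M$ and $h\le M$, with $M$ independent of $j$ and $\la$. Given $\eta\in(0,1]$, the set $Q$ and the constant $C_2$ of Proposition \ref{locDP} are therefore independent of $j$. As $\la\to0$, we have $z\to w$ and $R\to+\infty$, whence
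\[
\liminf_{\la\to0}u_\la\ge w-\max_Q\big(w-e^{\ga(u_j-w)}u_j\big)^+-C_2\eta .
\]
The maximum tends to $0$ as $j\to\infty$, because $u_j\to w$ uniformly in $Q$. Since $\eta$ is arbitrary, $\liminf_{\la\to0}u_\la\ge w$.
\end{proof}

\appendix

\section{Maximum points of nonsmooth functions}

In our auxiliary functions the weights depend on one of the variables, so the theorem on sums \cite[Theorem 3.2]{CIL} does not apply as stated. The following variant is obtained with the same tools. We write $Z=(x_1,\dots,x_m,t,\theta)$, with $x_i\in\R^N$, $t\in\R$ and $\theta\in(0,1)$. Some or all of the functions may be independent of $t$. Functions given for $t\ge0$ are extended to $t<0$ by reflection.

\begin{Lemma}\label{jensen}
Let $w_1,\dots,w_m$ be Lipschitz in $\R^N\times\R$, let $c_1,\dots,c_m$ be positive $C^2$ functions of $\theta$, and let $G$ be of class $C^2$. Assume that
\[
\Phi(Z)=\sum_{i=1}^mc_i(\theta)\,w_i(x_i,t)-G(Z)
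\]
has a local maximum at $\hat Z$. Then for every tolerance $\zeta>0$ there are a point $Z$ with $|Z-\hat Z|\le\zeta$ and quadratic polynomials $P_i$ in $\R^N\times\R$ such that:
\begin{itemize}
\item[(i)] $|P_i(x_i,t)-w_i(x_i,t)|\le\zeta$, and the first and second derivatives of $P_i$ at $(x_i,t)$ form a superjet of $w_i$ at a point whose distance from $(x_i,t)$ is at most $\zeta$;
\item[(ii)] the function $\widetilde\Phi$ obtained from $\Phi$ by replacing each $w_i$ with $P_i$ satisfies $|D\widetilde\Phi(Z)|\le\zeta$ and $D^2\widetilde\Phi(Z)\le\zeta I$.
\end{itemize}
\end{Lemma}

\begin{proof}
We make the maximum strict by adding $|Z-\hat Z|^4$ to $G$. The first and second derivatives of this term are small near $\hat Z$. We then replace each $w_i$ by its sup--convolution
\[
w_i^\kappa(x,t)=\sup_{y,t'}\Big\{w_i(y,t')-\frac{|x-y|^2+|t-t'|^2}{2\kappa}\Big\},
\]
which is Lipschitz and semiconvex, and tends uniformly to $w_i$ as $\kappa\to0$. The resulting function $\Phi^\kappa$ has local maximum points $Z^\kappa\to\hat Z$. We make them strict in the same way.

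The product of a positive $C^2$ function and a Lipschitz semiconvex function is locally semiconvex. Hence $\Phi^\kappa$ is semiconvex near $Z^\kappa$. By the theorems of Alexandrov and Fubini, for almost every $Z$ each $w_i^\kappa$ is twice differentiable at $(x_i,t)$. Jensen's lemma \cite[Lemma A.3]{CIL} provides such points $Z$, arbitrarily close to $Z^\kappa$, at which the sum of $\Phi^\kappa$ and an arbitrarily small linear function has a local maximum.

Let $P_i$ be the second order Taylor polynomial of $w_i^\kappa$ at $(x_i,t)$. Then (ii) holds if $\kappa$ is small. By \cite[Lemma A.5]{CIL}, the derivatives of $P_i$ form a superjet of $w_i$ at the point $(x_i,t)+\kappa DP_i(x_i,t)$. Since $|DP_i(x_i,t)|$ is bounded by the Lipschitz constant of $w_i$, this gives (i).
\end{proof}

\end{document}
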